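\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\hU}{\widehat U}
\newcommand{\hv}{\widehat v}

\begin{document}

\title[Haptotaxis lowers the critical mass]
{Haptotaxis is not negligible: blow-up below the critical mass in a chemotaxis-haptotaxis model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44, 35B40, 35K51, 92C17}
\keywords{Chemotaxis-haptotaxis, tissue remodeling, critical mass, infinite-time blow-up.}

\begin{abstract}
We study the planar no-flux problem for
\[
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w),\quad
\tau v_t=\Delta v-v+u,\quad w_t=-vw+\eta w(1-w).
\]
When $w\equiv0$, solutions with mass below $4\pi/\chi$ are bounded. Jin and Xiang showed that this remains true for general $w$ if the remodeling rate $\eta$ is small. We prove that it is false without such a restriction. Let $\tau=0$, and fix a disc, a rate $\eta>0$ and a number $m\in(3\pi,4\pi)$. For large $\xi$ and $\chi$ we construct a global classical solution of mass $m/\chi$ which grows at least exponentially. Its entire mass collapses to a point that runs around the boundary forever. We also prove that mass below $2\pi/\chi$ keeps $u$ bounded for all parameters and in all smooth domains. Thus haptotaxis lowers the critical mass for boundedness by at least a quarter and by at most a half.
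\end{abstract}
\maketitle

\section{Introduction and main results}

The minimal Keller--Segel system \cite{KS}
\begin{equation}\label{KS}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v),\qquad \tau v_t=\Delta v-v+u,\qquad\tau\in\{0,1\},
\end{equation}
describes cells of density $u$ that follow a signal $v$ of their own making. In a smooth bounded planar domain with Neumann conditions it has a critical mass. Solutions with $\int_\Omega u_0<4\pi/\chi$ are bounded \cite{GZ,NSY}, and larger masses allow blow-up \cite{HW,Na}.

In the cancer invasion model of Chaplain and Lolas \cite{CL}, the cells also climb the gradient of an immobile tissue $w$, which is degraded by $v$ and grows back. Without cell proliferation the model reads
\begin{equation}\label{CH}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w),&x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
w_t=-vw+\eta w(1-w),&x\in\Omega,\ t>0,\\
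\partial_\nu u-\chi u\partial_\nu v-\xi u\partial_\nu w=\partial_\nu v=0,&x\in\partial\Omega,\ t>0.
\end{cases}
\end{equation}
Here $\chi,\xi>0$ and $\eta\ge0$. The nonnegative initial data satisfy, for some $\alpha\in(0,1)$,
\begin{equation}\label{data}
0\not\equiv u_0\in C(\bar\Omega),\quad \tau v_0\in W^{1,\infty}(\Omega),\quad w_0\in C^{2+\alpha}(\bar\Omega),\quad \partial_\nu w_0=0 .
\end{equation}

The known results on such models closely follow those for chemotaxis alone; see \cite{TW,XZ} and the discussion in \cite{JX}. Jin and Xiang \cite{JX} therefore asked whether haptotaxis is negligible in \eqref{CH}. For mass below $4\pi/\chi$ they proved global existence for every $\eta$, and boundedness when $\eta$ lies below an explicit threshold. Recently Mao and Xiang \cite{MX} treated radial solutions with $\tau=1$. They obtained global existence below $8\pi/\chi$, finite-time blow-up above it, and boundedness for a wider, but still restricted, range of $\eta$. In both papers the restriction on $\eta$ forces $w$ to decay exponentially, so that \eqref{CH} approaches \eqref{KS}. This leaves the main case open: does subcritical mass still give boundedness when the tissue survives? We show that it does not.

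\begin{theorem}[\textbf{Haptotaxis lowers the critical mass for boundedness}]\label{main}\
\begin{itemize}
\item[(A1)] [\textbf{Boundedness below $2\pi/\chi$}] Let $\Omega\subset\mathbb R^2$ be smooth and bounded, $\tau\in\{0,1\}$, $\chi,\xi>0$ and $\eta\ge0$. If \eqref{data} holds and $\int_\Omega u_0<2\pi/\chi$, then $\sup_{t>0}\|u(t)\|_{L^\infty}<\infty$.
\item[(A2)] [\textbf{Blow-up below $4\pi/\chi$}] For every $m\in(3\pi,4\pi)$ there is $\xi_0>0$ with the following property. Let $\tau=0$, $\Omega=B_R(0)\subset\mathbb C$, $\xi\ge\xi_0$ and $\eta>0$. For every sufficiently large $\chi$ there are $0<u_0\in C^\infty(\bar\Omega)$ and $w_0\in C^3(\bar\Omega)$ with
\[
\int_\Omega u_0=\frac m\chi,\qquad 0\le w_0\le1,\qquad\partial_\nu w_0=0,
\]
such that the solution of \eqref{CH} is global and, for some $c>0$,
\[
\|u(t)\|_{L^\infty}\ge ce^{ct}\qquad\forall t\ge0 .
\]
Moreover, there is $X\in C^1([0,\infty))$ with $\dot X\ge c$ such that
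\[
u(t)-\frac m\chi\,\delta_{Re^{iX(t)}}\rightharpoonup0\quad\text{in the sense of measures as }t\to\infty .
\]
\end{itemize}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item[(R1)] The solution of \eqref{KS} with the same $u_0$ is bounded, so the blow-up in (A2) is caused by haptotaxis. In particular, the boundedness statement \cite[Theorem 1.1 (B2)]{JX} is false without a condition on $\eta$.
\item[(R2)] Let $m_*$ be the largest number such that $\chi\int_\Omega u_0<m_*$ implies boundedness of $u$ for all domains and parameters. Then $2\pi\le m_*\le3\pi$, while the corresponding number for \eqref{KS} is $4\pi$. We do not determine $m_*$, and we do not prove (A2) for $\tau=1$.
\end{itemize}
\end{remark}

The mechanism behind (A2) is as follows. The set $\{w_0>0\}$ is a spiral which accumulates on $\partial\Omega$. On its fine turns $w_0$ is tiny, hence regular, but remodeling raises it to order one. Seen at scale $\lambda=e^{-L}$, the spiral is a family of stripes, and these hold a stable aggregate of width $\lambda$ and subcritical mass. The aggregate degrades the tissue behind it. This pushes it forward along the spiral, to ever smaller scales. Its natural speed is of order $\sqrt L$, which would outrun the regrowth. We corrugate the spiral slightly to bring the mean speed down to order one.

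Two ingredients have precedents. Brezis and Merle \cite{BM} and Shafrir \cite{Sh} showed that the compactness theory of $-\Delta v=Ke^v$ changes when $K$ is only bounded. Here $K=e^{\xi w}$, and our proof of (A1) uses the inequality of \cite{BM}. Propulsion by a self-generated gradient is well known in the modeling literature; see \cite{DCS}.

Section 2 contains the tools and constructs the stable aggregates. Section 3 proves (A1). Section 4 defines the data for (A2) and computes the force on the aggregate. Section 5 shows that the aggregate keeps its shape and its speed, which proves (A2).

\section{Preliminaries and stable profiles}

We use the following facts from \cite[Theorem 1.1 (B1), Lemmas 2.1, 2.3, 3.1 and the proof of Lemma 3.2]{JX}.

\begin{lemma}\label{known}
If \eqref{data} holds and $\chi\int_\Omega u_0<4\pi$, then \eqref{CH} has a unique global classical solution. It conserves $\int_\Omega u$, and $u,v>0$. The norms $\|w\|_{L^\infty}$ and $\|v\|_{L^q}$, $q<\infty$, are bounded. The functions
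\[
\mathcal F=\int_\Omega u(\ln u-\chi v-\xi w)+\frac\chi2\|v\|_{H^1}^2,\qquad
\mathcal D=\tau\chi\int_\Omega v_t^2+\int_\Omega u|\nabla(\ln u-\chi v-\xi w)|^2
\]
satisfy $\mathcal F'+\mathcal D=-\xi\int_\Omega uw_t$ and $\|u\ln u\|_{L^1}+\|v\|_{H^1}^2\le C(1+\mathcal F_+)$.
\end{lemma}

Next we record a maximum principle for a Volterra equation.

\begin{lemma}\label{volterra}
Let $\lambda>0$ and $k(\sigma)=1/(\sigma+\lambda)$. Let $\mathfrak a,\varphi\in C([0,1])$ with $\mathfrak a>0$, and put $e(X)=\mathfrak a(X)\varphi(X)+\int_0^Xk(\sigma)\varphi(X-\sigma)d\sigma$. Then $|\mathfrak a\varphi|\le2\max|e|$.
\end{lemma}
\begin{proof}
Since $k$ is completely monotone, its Laplace transform $\hat k$ is a Stieltjes function, and $1/\hat k$ is a Bernstein function \cite[Theorem 7.3]{SSV}. Thus $1/\hat k(s)=\lambda s+\int_0^\infty(1-e^{-s\sigma})n(d\sigma)$ for some measure $n\ge0$. The function $\psi=k*\varphi$, extended by zero to $X<0$, therefore satisfies
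\[
\varphi(X)=\lambda\psi'(X)+\int_0^\infty\big(\psi(X)-\psi(X-\sigma)\big)n(d\sigma).
\]
At a positive maximum of $\psi$ this gives $\varphi\ge0$, hence $\psi\le e$. The same argument applies to $-\psi$. So $|\psi|\le\max|e|$.
\end{proof}

For the rest of this section fix $m\in(3\pi,4\pi)$, and put
\[
\beta=\frac m\pi-2\in(1,2),\qquad\kappa=2m-\frac{m^2}{2\pi}>0 .
\]
Let $\HH=\{z=z_1+iz_2:z_2>0\}$. We write $Nf$ for the potential with the Neumann kernel $N(z,z')=-\frac1{2\pi}\ln(|z-z'||z-\bar z'|)$. Note that
\begin{equation}\label{Nbound}
\Big|N(z,z')+\frac1\pi\ln(1+|z|)\Big|\le C\Big(\ln_+\frac1{|z-z'|}+\ln(2+|z'|)\Big).
\end{equation}
A \emph{density} is a function $f\ge0$ on $\HH$ with $\int f=m$. For a weight $K=K(z_2)$ we set
\[
J_K(f)=\int f\ln\frac fK-\frac12\int fNf,\qquad \mathcal H(f|f')=\int f\ln\frac f{f'} .
\]

\begin{lemma}\label{profile}
There is a nonempty, relatively weak-$*$ open subset $\mathcal U$ of $\{K\in L^\infty(0,\infty):0\le K\le1\}$ with the following property. For each $K\in\mathcal U$ there is a density $U=U[K]$, even in $z_1$, such that $V=V[K]=NU$ satisfies, with $C=C(m)$:
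\begin{itemize}
\item[(i)] $U=mKe^V/\int Ke^V$, $\ \int Ke^V\ge1/C$, and $|V+\frac m\pi\ln(1+|z|)|\le C$;
\item[(ii)] if $\int\nabla\varphi\cdot\nabla\partial_1V=0$, then $\int U(\varphi-\bar\varphi)^2\le(1-\frac1C)\int|\nabla\varphi|^2$, where $\bar\varphi=\frac1m\int U\varphi$;
\item[(iii)] $\|V[K]-V[K']\|_{L^\infty}\le C\big(\int_0^\infty|K-K'|(1+z_2)^{-2}dz_2\big)^{1/C}$;
\item[(iv)] $\int U(1+z_2\partial_2V)=\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: minimizers.} Let $K=e^{-z_2+k(z_2)}$ with $k\in C_0([0,\infty))$. For small $\epsilon>0$ and any $b\in\mathbb R$, Young's inequality gives
\begin{align*}
\sup_z\int f(z')\ln\Big(1+\frac1{|z-z'|}\Big)dz'&\le\Big(\frac12+\epsilon\Big)\int f\ln_+f+C,\\
\int f\ln_+\frac1f&\le\int f\Big(\frac{z_2}2+(1+\epsilon)\ln(1+|z_1-b|)\Big)+C .
\end{align*}
Moreover, $-\frac12N\ge\frac1{2\pi}[\ln(1+|z-z'|)-\ln(1+|z-z'|^{-1})]$. Choose $b$ to minimize $\int f\ln(1+|z_1-b|)$. Since $2\pi<m<4\pi$, we get
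\[
J_K(f)\ge c\int f\big(\ln_+f+z_2+\ln(1+|z_1-b|)\big)-C .
\]
So a minimizing sequence converges weakly in $L^1$, after translations and along a subsequence. Its part in $\{|z|>r\}$ has mass $o(1)$ as $r\to\infty$. By the same inequalities, this part contributes at least $(\frac m\pi-1-\epsilon-o(1))\int_{|z|>r}f\ln|z|-o(1)\ge-o(1)$ to $J_K$. On bounded sets $J_K$ is lower semicontinuous along the sequence. Hence a minimizer $U$ exists.

By the Riesz rearrangement inequality in $z_1$, we may take $U$ even and nonincreasing in $|z_1|$. It solves the equation in (i). The first inequality above bounds $V$ from above, and then \eqref{Nbound} gives the two-sided bound in (i). By the strong maximum principle, $\partial_1V<0$ for $z_1>0$.

\emph{Step 2: nondegeneracy for some $k$.} View $\HH$ as a hemisphere with measure $d\nu=(1+|z|^2)^{-2}dz$. Write $V=-\frac m{2\pi}\ln(1+|z|^2)+\phi+\text{const}$, where $\phi$ has mean zero. The equation becomes
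\begin{equation}\label{MF}
\phi=m\,\mathcal N\Big(\frac{K\varrho e^\phi}{\int K\varrho e^\phi d\nu}-\frac1{\nu(\HH)}\Big),\qquad \varrho=(1+|z|^2)^{2-\frac m{2\pi}} .
\end{equation}
Here $\mathcal N$ inverts the Neumann Laplacian of the hemisphere, and $\varrho\in L^q(\nu)$ for some $q>2$. We consider \eqref{MF} for $\phi\in W^{1,3}$ even in $z_1$. Its linearization in $\phi$ is Fredholm of index zero.

At a minimizer, the second variation gives $\int U(\varphi-\bar\varphi)^2\le\int|\nabla\varphi|^2$. So $1$ is the first nonzero Neumann eigenvalue of $-\Delta\varphi=\mu U\varphi$, and $\partial_1V$ is an eigenfunction. As $\partial_1V$ has one sign for $z_1>0$, it spans the odd eigenfunctions for $\mu=1$.

We claim that at a minimizer the linearization of \eqref{MF} in the pair $(\phi,k)$ is onto. Otherwise there is an even eigenfunction $\varphi\not\equiv0$ for $\mu=1$ with $\int_{\mathbb R}U\varphi\,dz_1=0$ for all $z_2\ge0$. By unique continuation, $\varphi$ does not vanish identically on $z_2=0$, so it changes sign there. By Courant's theorem, $\{\varphi>0\}$ and $\{\varphi<0\}$ are connected. Both are symmetric, so each contains an arc joining a point of $\partial\HH$ to its mirror image. One of the arcs encloses the other, so one of the two sets is bounded. Then $\varphi$ has one sign on all high horizontal lines, and therefore vanishes on them. This contradicts unique continuation.

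The solutions $(\phi,k)$ at which the linearization is onto form a manifold. On it, the projection to $k$ is Fredholm of index zero. The Sard--Smale theorem \cite{Sm} provides a regular value $k$. For this $k$, the minimizer of Step 1 has no even eigenfunction with $\mu=1$. Since the spectrum is discrete, (ii) holds. We multiply this weight by a constant so that it is at most $1$, and call it $K_*$.

\emph{Step 3: perturbation.} The maps $\mathcal N:L^2\to W^{1,3}$ and $W^{1,3}\hookrightarrow C^0$ are compact. Hence, as $K\to K_*$ weak-$*$, the right side of \eqref{MF} converges in $C^1$ on bounded subsets of $W^{1,3}$. The inverse function theorem gives solutions for $K$ in a neighborhood $\mathcal U$ of $K_*$, with uniform bounds. They depend Lipschitz continuously on $K\varrho\in L^2(\nu)$, which yields (i) and (iii). The quadratic forms in (ii) converge in norm on $H^1$, and so do the functionals $\varphi\mapsto\int U\varphi\,\partial_1V=\int\nabla\varphi\cdot\nabla\partial_1V$. So (ii) persists after shrinking $\mathcal U$.

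Finally, $\partial_1U=U\partial_1V$ gives $\int Uz_1\partial_1V=-m$. Symmetrization gives $\int Uz\cdot\nabla V=-m^2/(2\pi)$. These two identities prove (iv).
\end{proof}

\begin{lemma}\label{stable}
Let $K\in\mathcal U$ and $U_b=U(\cdot-b)$. Let $f$ be a bounded density with compact support, and put $f^G=mKe^{Nf}/\int Ke^{Nf}$. Then $J_K(f)-J_K(U)\le\mathcal H(f|U_b)$ for all $b\in\mathbb R$. If $\|N(f-U)\|_{L^\infty}$ is small enough, then for some $|b|\le1$,
\[
\|f-U_b\|_{L^1}^2\le C\min\big\{J_K(f)-J_K(U),\ \|f-f^G\|_{L^1}\big\}.
\]
\end{lemma}
\begin{proof}
With $\varphi=N(f-U_b)$ we have $f^G=mU_be^\varphi/\int U_be^\varphi$, and
\begin{align*}
J_K(f)-J_K(U)&=\mathcal H(f|U_b)-\tfrac12\|\nabla\varphi\|_{L^2}^2\\
&=\mathcal H(f|f^G)+\tfrac12\|\nabla\varphi\|_{L^2}^2-m\ln\Big(\frac1m\int U_be^{\varphi-\bar\varphi}\Big),\\
\|\nabla\varphi\|_{L^2}^2&=\int(f-f^G)\varphi+\int(f^G-U_b)\varphi .
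\end{align*}
The first line proves the first claim. Now let $b$ minimize $\|\nabla\varphi\|_{L^2}$. At $b=0$ this norm is small, so the minimizing $b$ is small, and so is $\|\varphi\|_{L^\infty}$. By minimality, $\varphi$ satisfies the orthogonality in Lemma \ref{profile}(ii) for $U_b$.

By Taylor expansion, the logarithmic term in the second line is at most $\frac{1-c}2\|\nabla\varphi\|_{L^2}^2$, and the last integral in the third line is at most $(1-c)\|\nabla\varphi\|_{L^2}^2$. Also $\|f^G-U_b\|_{L^1}\le C\|\nabla\varphi\|_{L^2}$. The Csisz\'ar--Kullback inequality $\|f-f^G\|_{L^1}^2\le2m\mathcal H(f|f^G)$ finishes the proof.
\end{proof}

\section{Negligibility of haptotaxis on boundedness below $2\pi/\chi$}

\begin{proof}[Proof of (A1)]
Replace $(u,v)$ by $(\chi u,\chi v)$. We may then take $\chi=1$ in the first equation and in $\mathcal F,\mathcal D$, with $\int_\Omega u<2\pi$ and $w_t\ge-C(1+v)$. It suffices to consider $t\ge1$.

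The Neumann Green function $G$ of $1-\Delta$ satisfies $G\le\frac1\pi\ln\frac1{|x-x'|}+C$. As in \cite{BM}, Jensen's inequality gives $\int_\Omega e^{qGu}\le C$ for some $q>1$. Moreover, $v=Gu-\tau Gv_t$ and $\tau\|Gv_t\|_{L^\infty}\le C\sqrt{\mathcal D}$.

Write $u=e^{v+\xi w}\zeta^2$. Since $v,w\ge0$, we have $\|\zeta\|_{H^1}^2\le C(1+\mathcal D)$. Hence $\|u\|_{L^r}\le C(1+\mathcal D)e^{C\sqrt{\mathcal D}}$ for a fixed $r\in(1,q)$. By Jensen's and Young's inequalities,
\[
\int_\Omega u\ln u\le C(1+\sqrt{\mathcal D}),\qquad
\int_\Omega uv\le\int_\Omega u\ln u+\int_\Omega e^{Gu}+C\sqrt{\mathcal D}\le C(1+\sqrt{\mathcal D}).
\]
The same bound holds for $\|v\|_{H^1}^2=\int_\Omega uv-\tau\int_\Omega vv_t$. Lemma \ref{known} now gives
\[
\mathcal F'+\mathcal F\le-\mathcal D+C(1+\sqrt{\mathcal D})\le C .
\]
So $\|u\ln u\|_{L^1}+\|v\|_{H^1}$ is bounded.

To avoid $\nabla w$ we use the variable $f=ue^{-\xi w}$, as in \cite{TW}. For $p\ge2$,
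\begin{equation}\label{moser}
\frac d{dt}\int_\Omega e^{\xi w}f^p+c\int_\Omega|\nabla f^{p/2}|^2\le Cp^2\int_\Omega f^p(|\nabla v|^2+v+1).
\end{equation}
The bounds just obtained give, as in \cite[proofs of Lemmas 3.3 and 3.7]{JX},
\begin{gather*}
\tau\frac d{dt}\int_\Omega|\nabla v|^4+c\int_\Omega\big(|\nabla|\nabla v|^2|^2+|\nabla v|^4\big)\le C\int_\Omega f^2|\nabla v|^2+C,\\
\int_\Omega|\nabla v|^6\le C\int_\Omega|\nabla|\nabla v|^2|^2+C,\qquad
\int_\Omega f^3\le\epsilon\int_\Omega|\nabla f|^2+C_\epsilon .
\end{gather*}
Add the first of these to \eqref{moser} with $p=2$, and use $f^2|\nabla v|^2\le\epsilon'|\nabla v|^6+C_{\epsilon'}f^3$. This bounds $\|u\|_{L^2}$, hence $\|v\|_{W^{1,r}}$ for all $r<\infty$. Moser iteration in \eqref{moser} then bounds $\|u\|_{L^\infty}$.
\end{proof}

\section{Construction of the solution and a priori estimates}

From now on we are in the setting of (A2). Replace $(u,v,w)$ by $(\chi R^2u,\chi v,w)(Rx,R^2t)$. In the unit disc $\D$ we obtain
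\begin{equation}\label{sys}
u_t=-\nabla\cdot j,\quad j=-\nabla u+u\nabla(v+\xi w),\quad v=Gu,\quad w_t=w(\gamma-\delta v-\gamma w),
\end{equation}
with $\int u=m$, $\gamma=R^2\eta$ and $\delta=R^2/\chi$. So large $\chi$ means small $\delta$. The Neumann Green function of $R^2-\Delta$ is positive and rotation invariant, and
\begin{equation}\label{green}
G(x,x')=-\frac1{2\pi}\ln\big(|x-x'||1-x\bar x'|\big)+H(x,x'),\qquad H\in C^{1,1/2}(\bar\D\times\bar\D).
\end{equation}
We write $x=e^{-y+i\theta}$, $\ell=\ln(1/y)$ and $\langle\ell\rangle=1+|\ell|$.

\subsection{The spiral and the moving profile}
Indicator functions are weak-$*$ dense among weights with values in $[0,1]$. So there are $A\ge1$ and a finite union $I\Subset(-A/2,A/2)$ of separated open intervals such that the indicator $K_0$ of $\{z_2:-\ln z_2\in I+A\mathbb Z\}$ lies in $\mathcal U$. Choose $\xi_0$ so that $\mathcal U$ contains every weight $0\le K\le1$ with $\int_0^\infty|K-K_0|(1+z_2)^{-2}dz_2\le2e^{-\xi_0/2}$. Fix $\xi\ge\xi_0$.

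The remaining constants are chosen in this order: $\vartheta$ small and depending only on $m$, then $\Lambda$ large, $c_0$ small, $\delta$ small, and $X_0\in2\pi\mathbb N$ large. We put
\[
p=100/\vartheta,\qquad c_1=c_0/\Lambda,\qquad c_2=\Lambda c_0,\qquad\varepsilon=\delta/c_0 .
\]
Constants in $\lesssim$ and $\asymp$ depend only on $m,\xi,R,\eta$. Those in $\lesssim_0$ may also depend on $\Lambda$ and $c_0$. Those in $O(\cdot)$ may depend on $\delta$ as well, but never on $X_0$ or on time. The symbol $O(\lambda^+)$ means $O(\lambda^\alpha)$ for some $\alpha=\alpha(m)>0$.

Take $\varsigma\in C_c^\infty((\frac14,4);[0,1])$ with $\varsigma=1$ on $[\frac12,2]$. Define the corrugation $P$ and the spiral $T$ by
\begin{gather*}
P(\theta,\ell)=\varepsilon\sum_{n\ge1}\varsigma(2^{-n}\ell)\,2^{-9n}\sin(2^{10n}\theta),\\
\psi=\ell-\frac{A\theta}{2\pi}-P,\qquad T=\{x:\psi\in I+A\mathbb Z\}.
\end{gather*}
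Then $|P|+|P_\ell|\lesssim\varepsilon\langle\ell\rangle^{-9}$ and $|P_\theta|\lesssim\varepsilon\langle\ell\rangle$, and every derivative of $P$ is bounded by a power of $\langle\ell\rangle$. The vector field
\[
Y=\partial_\theta+ys\,\partial_y,\qquad s(\theta,y)=-\frac{A/2\pi+P_\theta}{1-P_\ell},
\]
satisfies $Y\psi=0$ and is tangent to $\partial\D$. Also $\operatorname{div}Y=\partial_y(ys)-2ys$ and $|y\partial_ys|\lesssim1$.

The aggregate will sit at $x_t=e^{iX(t)}$. We set
\[
L=\frac A{2\pi}\max\{X,X_0\},\quad\lambda=e^{-L},\quad\rho=(|x-x_t|^2+\lambda^2)^{1/2},\quad\varpi=\lambda^\beta\rho^{-2-\beta},
\]
and denote the values at $X=X_0$ by $L_0,\lambda_0$. Let $\one_X(y)$ be the indicator of $T$ at the point $e^{-y+iX}$. For $X\ge X_0$ and $a\in[\frac12,1]$, the weight
\[
K(z_2)=\exp\big(\xi a(\one_X(\lambda z_2)-1)\big)
\]
lies in $\mathcal U$ when $X_0$ is large. With $U=U[K]$, define
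\[
\hU(x)=c\lambda^{-2}e^{2y}U(z)\one_Q(x),\quad z=\frac{\theta-X+iy}\lambda,\quad Q=\{|\theta-X|<1,\ y<1\},
\]
where $c=1+O(\lambda^\beta)$ makes $\int\hU=m$. Then $\hU\asymp\varpi$ on $Q$. Since $\beta>1$, \eqref{green} shows that $\hv=G\hU$ satisfies
\begin{equation}\label{vhat}
\Big|\nabla\hv+\frac m\pi\nabla\ln\rho-m\nabla_xH(x,x_t)\Big|\lesssim\lambda^{1/2}\rho^{-3/2}.
\end{equation}
We will also use
\begin{equation}\label{pot}
\|\rho\nabla Gf\|_{L^\infty}\lesssim\|f\|_{L^1}+\|f\|_{L^1}^{1/4}\|\rho^{4/3}f\|_{L^3}^{3/4}.
\end{equation}
This follows from $|\nabla G|\lesssim|x-x'|^{-1}$, on splitting the integral at $|x-x'|=\rho(x)/2$.

\subsection{The initial data and the bootstrap assumptions}
We give the solution an artificial past, which depends on two parameters
\[
(c_-,a_-)\in[2c_1,c_2/2]\times[1/2,1].
\]
Let $\hU(0)$ be the profile with $X=X_0$ and $a=a_-$. Let $u_0$ be its image under the Neumann heat flow at a time so short that $u_0\lesssim\varpi$ and $\|u_0-\hU(0)\|_{L^1}\le\lambda_0$ for all $a_-$. For $t\le0$ put $X(t)=X_0+c_-t$. Let $u(t)$ and $\hU(t)$ be the rotations of $u_0$ and $\hU(0)$ by the angle $c_-t$, and let $v=Gu$. For all $t$ define
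\begin{equation}\label{W}
\frac1{W(x,t)}=\gamma\int_{-\infty}^t\exp\Big(\int_{t'}^t(\delta v(x,\cdot)-\gamma)\Big)dt' .
\end{equation}
This solves the same ODE as $w$. The integral converges by the proof of Lemma \ref{tissue} below, and $W(\cdot,0)$ is smooth.

Let $\phi\in C^3(\mathbb R)$ be $A$-periodic and comparable to $\operatorname{dist}(\cdot,\mathbb R\setminus(I+A\mathbb Z))^4$. Set
\[
q=\big(y|x|/\lambda_0^2\big)^4\phi(\psi),\qquad w_0=\frac{q\,W(\cdot,0)}{q+W(\cdot,0)} .
\]
Then $w_0\in C^3(\bar\D)$, $0\le w_0\le1$ and $\partial_\nu w_0=0$. For $t>0$, let $(u,v,w)$ be the global solution given by Lemma \ref{known}. The ODE for $1/w$ is linear. Hence $w=0$ off $T$, and on $T$
\begin{equation}\label{wform}
\frac1w=\frac1W+\frac Eq,\qquad E=\exp\int_0^t(\delta v-\gamma).
\end{equation}

For $t\ge0$ we define the position of the aggregate by the ODE
\begin{equation}\label{ode}
m\dot X=\Phi+\frac Zh,\qquad X(0)=X_0,
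\end{equation}
where
\[
\Phi=\int u\big(\operatorname{div}Y+Y\cdot\nabla v+\xi Y\cdot\nabla w\big),\qquad Z=\int u\,x\cdot(ix_t),\qquad h=\lambda^{(3+\beta)/4}.
\]
Note that $\Phi=\int j\cdot Y$ for $t>0$, and that $Z(0)=0$ by symmetry. For $t>0$, $\hU(t)$ denotes the profile with $X=X(t)$ and $a=W(x_t,t)$.

We assume the following for all $t'\le t\le t_*$, where $t_*\ge0$:
\begin{itemize}
\item[(H1)] $c_1\le\dot X\le L^2$;
\item[(H2)] $X(t)-X(t')\le c_2(t-t')+L(t)^{-5}$;
\item[(H3)] $a\ge\frac12$, $\ \|u-\hU\|_{L^1}\le\lambda^\vartheta$, and $\int u^p\varpi^{1-p}\le\lambda^{-3}$.
\end{itemize}
These hold for $t_*=0$ and every $(c_-,a_-)$, if $\dot X(0)$ is read as $c_-$. By H\"older's inequality,
\begin{equation}\label{holder}
\int u|f|\le\lambda^{-3/p}\Big(\int\varpi|f|^{p'}\Big)^{1/p'},\quad\int u\rho=O(\lambda^{1-3/p}),\quad\int u\rho^2=O(\lambda^{\beta-5/p}).
\end{equation}
Likewise $\|\rho^{4/3}u\|_{L^3}\lesssim\lambda^{-3/p}$. So \eqref{pot} and \eqref{vhat} give
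\begin{equation}\label{vb}
\rho|\nabla(v-\hv)|\lesssim\lambda^{\vartheta/5},\qquad|\nabla v|\lesssim1/\rho,\qquad0<v\lesssim\ln(4/\rho).
\end{equation}

\subsection{The tissue and the force}

\begin{lemma}\label{tissue}
We have $\frac34\le W\le1$, $|\nabla W|+|W_t|+|w_t|=O(L)$ and $|\nabla\ln E|=O(L^2)$. Moreover,
\begin{gather}
\nabla\ln W(x,t)=-\delta\int_{-\infty}^t\omega(x,t',t)\nabla v(x,t')dt',\qquad\omega=\exp\Big(-\gamma\int_{t'}^tW\Big),\label{gradW}\\
\int(u+\varpi)\Big|\frac wW-\one_X\Big|=O(\lambda^{1/5})\qquad\text{for }t\ge0.\label{sat}
\end{gather}
\end{lemma}
\begin{proof}
Integrate \eqref{vb} in time, using $X$ as the variable. By (H1) and (H2),
\[
\int_{t'}^tv\lesssim_01+t-t',\qquad\int_{t'}^t|\nabla v|\lesssim_0L(t)(1+t-t').
\]
For small $\delta$, \eqref{W} gives $\frac34\le W\le1$. Formula \eqref{gradW} follows from $(\nabla\ln W)_t=-\delta\nabla v-\gamma W\nabla\ln W$. The derivative bounds follow, since $t=O(L)$ for $t\ge0$.

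Next, $E=O(e^{-\gamma t/2})$ and $L-L_0\le A(c_2t+1)/2\pi$. So $E=O((\lambda/\lambda_0)^8)$ if $c_0$ is small. Hence $E/q=O(\lambda)$ on $T$, except on the set
\[
\{y|x|<\lambda^{3/2}\}\cup\{0<\phi(\psi)<\lambda\},
\]
which has $\varpi$-measure $O(\lambda^{1/4})$. In each period of $\ell$, the functions $\one_\theta$ and $\one_X$ differ on a set of length $O(\langle\ell\rangle|\theta-X|)$. Now \eqref{sat} follows from \eqref{wform} and \eqref{holder}.
\end{proof}

By (H1) we may use $X$ as the independent variable. Let $g(X)=1/\dot X$. For $X=X(t)\ge X_0$ and $X-\sigma=X(t')$ with $\sigma>0$, define
\begin{align*}
\Gamma(X,\sigma)&=-\xi\delta\,W(x_t,t)\,\omega(x_t,t',t)\int\hU(x,t)\one_X(y)\,\partial_\theta\hv(x,t')dx,\\
\mathfrak f(X)&=\int\hU\big(\partial_y(ys(X,y))+ys(X,y)\partial_y\hv\big).
\end{align*}
The kernel $\Gamma$ describes the push from the degraded trail, and $\mathfrak f$ is the resistance of the spiral.

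\begin{lemma}\label{force}
For $0\le t\le t_*$,
\begin{equation}\label{Phi}
\Phi=\int_0^\infty\Gamma(X,\sigma)g(X-\sigma)d\sigma+\mathfrak f(X)+O(\lambda^+),\qquad\mathfrak f=-\kappa P_\theta(X,L)+O(1).
\end{equation}
Let $\lambda_k=\lambda(X-2\pi k)$ and $h_k(\sigma)=\frac\sigma{\sigma^2+\lambda_k^2}\one_{|\sigma|<\pi}$. Then
\begin{equation}\label{dec}
\Gamma(X,\sigma)=B(X)\frac{\one_{\sigma<1}}{\sigma+\lambda}+\sum_{k\ge1}B_k(X)h_k(\sigma-2\pi k)+\Gamma_r(X,\sigma),
\end{equation}
where $B\asymp\delta$, $\ |B_k|\lesssim_0\delta e^{-4\pi Ak}$, and $\int_0^\infty|\Gamma_r|e^{A\sigma}d\sigma\lesssim_0\delta$.
\end{lemma}
\begin{proof}
By \eqref{wform} and $Y\psi=0$,
\[
Y\cdot\nabla w=\frac{w^2}{W^2}\,Y\cdot\nabla W+w\Big(1-\frac wW\Big)\big(4s(1-y)-Y\cdot\nabla\ln E\big).
\]
In particular, the sharp edges of $T$ do not appear. By Lemma \ref{tissue} and \eqref{holder}, the last term contributes $O(\lambda^+)$ to $\Phi$. So do $ys\,\partial_yW=O(L^2\rho)$ and $ys=O(L\rho)$. Rotation invariance of $G$ gives $\int u\,\partial_\theta v=0$. Also $|y\partial_yv|\lesssim1$ and $s(\theta,y)-s(X,y)=O(\langle\ell\rangle^C\rho)$. Using (H3), \eqref{vb} and \eqref{sat}, we get
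\[
\Phi=\xi W(x_t,t)\int\hU\one_X\,\partial_\theta\ln W+\mathfrak f+O(\lambda^+).
\]
Insert \eqref{gradW}. By (H2), $t-t'\ge(\sigma-1)/c_2$. So, for small $c_0$,
\begin{equation}\label{om}
\omega+|\partial_\sigma\omega|\lesssim_0e^{-2A\sigma},\qquad|\omega(x,t',t)-\omega(x_t,t',t)|=O(L|x-x_t|e^{-A\sigma}).
\end{equation}
Since $\lambda(t')\le\lambda(t)e^{A\sigma/2\pi}$, we may replace $x$ by $x_t$ in $\omega$, and $v$ by $\hv$, at the cost of $O(\lambda^+)$. This proves the first formula in \eqref{Phi}. The second follows from $|y\partial_ys|\lesssim1$ and from $\int\hU(1+y\partial_y\hv)=\kappa+O(\lambda^+)$, which is Lemma \ref{profile}(iv).

Write $\sigma=2\pi k+\sigma'$ with $|\sigma'|\le\pi$, so that $\lambda(t')\asymp\lambda_k\ge\lambda$. By \eqref{vhat},
\[
\Big|\partial_\theta\hv(x,t')+\frac m\pi\frac{|x|\sin(\theta-X+\sigma')}{\rho(x,t')^2}\Big|\lesssim1+\lambda_k^{1/2}\rho(x,t')^{-3/2}.
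\]
Splitting at $|\sigma'|=2(|x-x_t|+\lambda_k)$, we find
\[
\int\Big|\partial_\theta\hv(x,t')+\frac m\pi h_k(\sigma')\Big|d\sigma'\lesssim\ln\Big(2+\frac{|x-x_t|}\lambda\Big).
\]
The right side has bounded integral against $\hU$. For $k=0$, the difference $h_0-\one_{\sigma<1}/(\sigma+\lambda)$ is bounded in $L^1(0,\pi)$. In view of \eqref{om}, \eqref{dec} holds with
\[
B=\xi\delta\frac m\pi W(x_t,t)\int\hU\one_X,\qquad B_k=B\,\omega|_{\sigma=2\pi k}.\qedhere
\]
\end{proof}

We now fix the artificial past so that it joins the solution continuously.

\begin{lemma}\label{match}
There is a pair $(c_-,a_-)$ with $\Phi(0)=mc_-$ and $W(e^{iX_0},0)=a_-$.
\end{lemma}
\begin{proof}
Lemmas \ref{tissue} and \ref{force} apply with $t_*=0$ for every pair. Since $g=1/c_-$ is constant and $h_k$ is odd,
\[
\Phi(0)-mc_-=\frac{BL_0}{c_-}-\kappa P_\theta(X_0,L_0)+O(1).
\]
Here $B\asymp\delta$, and $P_\theta(X_0,L_0)\asymp\delta L_0/c_0$ because $X_0\in2\pi\mathbb N$. For large $\Lambda$, this expression is positive at $c_-=2c_1$ and negative at $c_-=c_2/2$. Also, $W(e^{iX_0},0)-a_-$ is nonnegative at $a_-=\frac12$ and nonpositive at $a_-=1$. Both expressions are continuous in the pair, so the Poincar\'e--Miranda theorem applies.
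\end{proof}

With this choice, $\dot X$ and $a$ are continuous at $t=0$. For $X<X_0$ we give $\Gamma(X,\cdot)$ and $\mathfrak f(X)$ their values at $X_0$.

\begin{lemma}\label{slow}
There are $n$ and $\alpha=\alpha(m)\in(0,1)$ such that the following quantities change by $O(L^nd^\alpha)$ when $X$ is replaced by $X-d$, $0<d\le1$: the numbers $a$, $J_K(U)$ and $\mathfrak f$, and the function $\Gamma(X,\cdot)$ in the norm of $L^1(0,\infty)$.
\end{lemma}
\begin{proof}
By Lemma \ref{tissue} and (H1), $a$ changes by $O(Ld)$. The jump points of $\one_X$ move by $O(\langle\ell\rangle d)$ in $\ell$. Rotate the aggregate back to angle $0$. By Lemma \ref{profile}(i) and (iii), $\hU$ and $\hU\one_X$ then change by $O(L^Cd^{\alpha'})$ in $L^1$, where $\alpha'=\alpha'(m)>0$. The same bound holds for $J_K(U)=\frac12\int UV-m\ln(\frac1m\int Ke^V)$.

By \eqref{pot}, $\nabla\hv$ changes by $O(L^Cd^{\alpha'/4}/\rho)$, both at time $t$ and at time $t'$. At fixed $\sigma$, $\omega(x_t,t',t)$ changes by $O(Ld\,e^{-A\sigma})$. Finally, the integral of $1/\rho(x,t')$ over a period of $\sigma$ is $O(L)$. The claims for $\mathfrak f$ and $\Gamma$ now follow from their definitions and \eqref{om}.
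\end{proof}

\section{Non-negligibility of haptotaxis on blow-up}

We improve each of (H1)--(H3) on $[0,t_*]$.

\subsection{The aggregate keeps its shape}

\begin{lemma}\label{tail}
We have $\int u^p\varpi^{1-p}=O(\lambda^{-2})$.
\end{lemma}
\begin{proof}
The speed $\dot X$ may be large, but only for short times. We therefore center the far field at
\[
\bar X(t)=\inf_{t'\le t}\big(X(t')+c_2(t-t')\big).
\]
Then $0\le\bar X'\le c_2$ almost everywhere, and $0\le X-\bar X\le L^{-5}$ by (H2). With $x_t^*=e^{i\bar X(t)}$ and $r=L^{-3}$, define
\[
\mu=e^{-\beta A\bar X/2\pi}\rho^{-m/\pi}\Big(\frac{|x-x_t|^2+r^2}{|x-x_t^*|^2+r^2}\Big)^{m/2\pi}e^{mH(x,x_t^*)+\xi w}.
\]
Note that $\mu\asymp\varpi$.

In $\partial_t\ln\mu$, the two terms that come from moving $x_t$ combine to $O(\dot Xr\rho^{-2})=O(L^{-1}\rho^{-2})$. The terms from $\dot\lambda$ and $\dot r$ are also $O(L^{-1}\rho^{-2})$. Those from $\bar X'$ are $\lesssim c_2\rho^{-2}$, and $-w_t\le\delta v\lesssim\delta\rho^{-2}$. By \eqref{vhat} and \eqref{vb}, the field $\mathbf b=\nabla(v+\xi w-\ln\mu)$ satisfies $|\mathbf b|^2\lesssim(\lambda/\rho+L^{-1})\rho^{-2}$.

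Put $\zeta=u/\mu$ and $f=\zeta^{p/2}$, so that $j=-\mu\nabla\zeta+\mu\zeta\mathbf b$. Testing the equation with $\zeta^{p-1}$ gives
\begin{equation}\label{Lp}
\frac d{dt}\int\mu f^2+\int\mu|\nabla f|^2\le C\int\frac{\mu f^2}{\rho^2}\Big(c_2+\delta+O(L^{-1})+\frac\lambda\rho\Big),
\end{equation}
with $C\lesssim1$. Hardy's inequality on the rays from $x_t$ gives
\[
\int\frac{\varpi f^2}{\rho^2}\lesssim\int\varpi|\nabla f|^2+\lambda^{-4}\int_{\rho<2\lambda}f^2 .
\]
For fixed $R'$ we have $\lambda^{-2}\int_{\rho<R'\lambda}f^{2/p}\le C(R')m$. So interpolation at scale $\lambda$ gives, for any $\epsilon>0$,
\[
\lambda^{-4}\int_{\rho<R'\lambda}f^2\le\epsilon\int\varpi|\nabla f|^2+C(\epsilon,R')\lambda^{-2}.
\]
Take $R'$ large, and then $\epsilon$, $c_0$ and $\delta$ small. The right side of \eqref{Lp} is absorbed up to $C\lambda^{-2}$, and we obtain
\[
\frac d{dt}\int\mu f^2+c\int\mu f^2\le C\lambda^{-2}.
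\]
The lemma follows, since $\lambda^{-2}$ is increasing and $u_0\lesssim\varpi$.
\end{proof}

\begin{lemma}\label{shape}
We have $\|u-\hU\|_{L^1}+|Z|/h=O(\lambda^+)$, with an exponent that is independent of $\vartheta$ when $\vartheta$ is small.
\end{lemma}
\begin{proof}
In this proof all exponents in $O(\lambda^+)$ are independent of $\vartheta$. Indeed, the bound $\|u-\hU\|_{L^1}\le\lambda^\vartheta$ is used only as a smallness condition, and the losses $\lambda^{-C/p}$ from (H3) are absorbed when $p$ is large.

\emph{Step 1: the energy.} Define a density $f$ on $\HH$ by $f(z)=c\lambda^2e^{-2y}u(x)\one_Q(x)$, where $c=1+O(\lambda)$ by \eqref{holder}. By (H3) and \eqref{Nbound}, $\|N(f-U)\|_{L^\infty}$ is small. So Lemma \ref{stable} applies at all times. For $x,x'\in Q$, \eqref{green} gives
\begin{equation}\label{GN}
G(x,x')=N(z,z')+\frac L\pi+H(1,1)+O\big(\rho(x)+\rho(x')\big).
\end{equation}
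By \eqref{holder} and \eqref{sat}, the energy $\mathcal F=\int u(\ln u-\frac12v-\xi w)$ therefore satisfies
\begin{equation}\label{excess}
\mathcal F-\mathcal F_*=J_K(f)-J_K(U)+O(\lambda^+),
\end{equation}
where $\mathcal F_*=J_K(U)+\kappa L-m\xi a-\frac12m^2H(1,1)$. Moreover, $\mathcal F=O(L)$ and $\mathcal F'=-\mathcal D+O(L)$, where $\mathcal D=\int|j|^2/u$. Hence
\begin{equation}\label{diss}
\int_{(t-1)_+}^t\mathcal D=O(L).
\end{equation}

\emph{Step 2: times with $\mathcal D\le1/\lambda$.} Let $u^G$ be the multiple of $e^{v+\xi w}$ with mass $m$. By \eqref{vhat} and \eqref{vb}, $u^G\asymp\varpi$. Write $u=u^G\zeta^2$, so that $\mathcal D=4\int u^G|\nabla\zeta|^2$. On $S=\{\rho<\lambda^{19/20}\}$, the Poincar\'e inequality gives
\[
\int_Su^G(\zeta-\zeta_S)^2\lesssim\lambda^{-(4+\beta)/20}\lambda^2\mathcal D\le\lambda^{7/10},
\]
where $\zeta_S$ is the mean of $\zeta$ on $S$. Outside $S$, both $u$ and $u^G$ have mass $O(\lambda^+)$. Thus $\|u-u^G\|_{L^1}=O(\lambda^+)$.

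By \eqref{GN} and \eqref{sat}, this means $\|f-f^G\|_{L^1}=O(\lambda^+)$. Lemma \ref{stable} gives $\|f-U_b\|_{L^1}=O(\lambda^+)$ for some $|b|\le1$. It also gives
\[
J_K(f)-J_K(U)\le\int\frac{(f-U_b)^2}{U_b}\le\|f-U_b\|_{L^1}^{1/2}\Big(\int\frac{(f+U_b)^3}{U_b^2}\Big)^{1/2}=O(\lambda^+).
\]
So $\mathcal F-\mathcal F_*\le O(\lambda^+)$ at such times. The same holds at $t=0$, by the choice of $u_0$.

\emph{Step 3: all times.} By \eqref{diss}, for each $t$ there is $t'\in[t-\lambda^{1/2},t]$ with $t'=0$ or $\mathcal D(t')\le1/\lambda(t')$. From $t'$ to $t$, $\mathcal F$ increases by at most $O(L\lambda^{1/2})$. By Lemma \ref{slow} and (H1), $\mathcal F_*$ changes by $O(\lambda^+)$. So $\mathcal F-\mathcal F_*\le O(\lambda^+)$ at time $t$. By \eqref{excess} and Lemma \ref{stable},
\begin{equation}\label{near}
\|f-U_b\|_{L^1}=O(\lambda^+)\qquad\text{for some }|b|\le1 .
\end{equation}

\emph{Step 4: the center.} From \eqref{sys} and \eqref{ode},
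\[
Z'+\frac Zh=\int j\cdot(ix_t-Y)+\dot X\int u(1-x\cdot x_t).
\]
Since $|ix_t-Y|=O(L\rho)$, \eqref{holder} bounds the right side by
\[
O\big(L\lambda^{(\beta-5/p)/2}\mathcal D^{1/2}+L^2\lambda^{1-3/p}\big).
\]
Integrate from $Z(0)=0$. Times before $t-\lambda^{1/2}$ are damped by a factor $e^{-c\lambda^{-1/2}}$. On the remaining interval use the Cauchy--Schwarz inequality and \eqref{diss}. This gives
\[
\frac{|Z|}h=O\Big(L^2\big(\lambda^{\beta-5/p}/h\big)^{1/2}+L^2\lambda^{1-3/p}\Big)=O(\lambda^+),
\]
because $\beta>(3+\beta)/4$.

Finally, $x\cdot(ix_t)=\theta-X+O(\rho^2)$, and $h/\lambda=\lambda^{(\beta-1)/4}$. Hence $\int fz_1=Z/\lambda+O(\lambda^+)=O(\lambda^+)$. The moments of order $(1+\beta)/2>1$ of $f$ and $U_b$ are $O(\lambda^{-3/p})$. Interpolating them with \eqref{near}, we get $\int(f-U_b)z_1=O(\lambda^+)$. Since $\int U_bz_1=mb$, we conclude that $b=O(\lambda^+)$. Now \eqref{near} and $|\partial_1U|\lesssim U$ give the lemma.
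\end{proof}

We fix $\vartheta$ smaller than half of the exponent in Lemma \ref{shape}.

\subsection{The aggregate keeps its speed}
By \eqref{ode} and Lemmas \ref{force} and \ref{shape},
\begin{equation}\label{law}
\frac m{g(X)}=\int_0^\infty\Gamma(X,\sigma)g(X-\sigma)d\sigma+\mathfrak f(X)+O(\lambda^+).
\end{equation}
This holds for all $X\le X(t_*)$, since for $X<X_0$ it coincides with the equation at $X_0$. The earlier laps enter \eqref{law} through Hilbert transforms of $g$. A bound on $g$ alone does not control them, so we prove a H\"older estimate.

\begin{lemma}\label{speed}
For $0\le t\le t_*$,
\begin{equation}\label{alg}
m\dot X=\frac{BL}{\dot X}-\kappa P_\theta(X,L)+O(\ln L).
\end{equation}
\end{lemma}
\begin{proof}
Take $n$ and $\alpha$ from Lemma \ref{slow}, and decrease $\alpha$ so that the error in \eqref{law} is $O(\lambda^\alpha)$. Define
\[
\mathfrak M=\sup_{X\le X(t_*),\ 0<d\le1}\frac{|g(X)-g(X-d)|}{L(X)^n(d+\lambda(X))^\alpha}.
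\]
This is finite, because $0<g\le1/c_1$. We claim that $\mathfrak M=O(1)$.

Fix $X_*$ and $d$. Let $\varphi=g-g(\cdot-d)$ and $\lambda_*=\lambda(X_*)$, and put $\mathfrak e=L(X_*)^n(d+\lambda_*)^\alpha$. Let $X\in[X_*-1,X_*]$. Subtracting \eqref{law} at $X-d$ from \eqref{law} at $X$, and using Lemma \ref{slow}, we get
\[
\frac{m\varphi(X)}{g(X)g(X-d)}+\int_0^\infty\Gamma(X,\sigma)\varphi(X-\sigma)d\sigma=O(\mathfrak e).
\]
Insert \eqref{dec}. Since $|\varphi(X-\sigma)|\lesssim\mathfrak M\mathfrak e\,e^{A\sigma}$, the contribution of $\Gamma_r$ is $\lesssim_0\delta\mathfrak M\mathfrak e$. So is the error made by replacing $\lambda$ with $\lambda_*$ in the first term of \eqref{dec}.

The kernels $h_k$ are odd, and $|h_k|\lesssim(|\sigma|+\lambda_k)^{-1}$, $|h_k'|\lesssim(|\sigma|+\lambda_k)^{-2}$ for $|\sigma|<\pi$. The usual proof of H\"older continuity of the Hilbert transform therefore applies: one subtracts $g(X-2\pi k)$ from $g$, splits at $|\sigma|=2d$, and moves the shift onto $h_k$ in the outer part. It gives
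\[
\Big|\int h_k(\sigma)\varphi(X-2\pi k-\sigma)d\sigma\Big|\lesssim\mathfrak M\mathfrak e\,e^{Ak}.
\]
So the sum over $k$ also contributes $\lesssim_0\delta\mathfrak M\mathfrak e$.

Dividing by $B(X)\asymp\delta$, we arrive at
\[
\Big|\mathfrak a(X)\varphi(X)+\int_0^1\frac{\varphi(X-\sigma)}{\sigma+\lambda_*}d\sigma\Big|\le(C_0\mathfrak M+C_1)\mathfrak e,\qquad\mathfrak a=\frac m{B\,g\,g(\cdot-d)}\gtrsim\frac{c_1^2}\delta .
\]
Here $C_0$ is independent of $\delta$, and $C_1=O(1)$. Multiply by the cutoff $(X-X_*+1)_+$. Its commutator with the integral operator is at most $\sup_{[X_*-2,X_*]}|\varphi|\lesssim\mathfrak M\mathfrak e$. Lemma \ref{volterra} on $[X_*-1,X_*]$ then yields
\[
|\varphi(X_*)|\lesssim_0\delta(\mathfrak M+C_1)\mathfrak e .
\]
Take the supremum over $X_*$ and $d$. For small $\delta$ this proves the claim.

Now let $\sigma_0=L^{-n/\alpha}$, and split the integrals at $|\sigma|=\sigma_0$. Use the H\"older bound below $\sigma_0$, and $g\le1/c_1$ above it. (If $\lambda_k>\sigma_0$, the second bound alone suffices.) This gives
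\[
\int_0^1\frac{g(X-\sigma)}{\sigma+\lambda}d\sigma=Lg(X)+O(\ln L),\qquad\int h_k(\sigma)g(X-2\pi k-\sigma)d\sigma=O(\ln L),
\]
uniformly in $k$. With \eqref{Phi} and \eqref{dec}, equation \eqref{law} becomes \eqref{alg}.
\end{proof}

\begin{proof}[Proof of (A2)]
We first close the bootstrap. Lemmas \ref{tissue}, \ref{tail} and \ref{shape} give
\[
a\ge\tfrac34,\qquad\|u-\hU\|_{L^1}=O(\lambda^{2\vartheta}),\qquad\int u^p\varpi^{1-p}=O(\lambda^{-2}).
\]
For large $X_0$, this strictly improves (H3).

Equation \eqref{alg} and (H1) give $\dot X=O(L)$. Suppose that $\dot X<2c_1$ at some time. Since $B\asymp\delta$ and $|P_\theta|\lesssim\delta L/c_0$, \eqref{alg} would give $\delta L/c_1\lesssim\delta L/c_0$, that is, $\Lambda\lesssim1$. So for large $\Lambda$ we have $2c_1\le\dot X\le L^2/2$, which improves (H1).

Next, \eqref{alg} gives $BLg\ge\kappa(P_\theta)_+-O(\ln L)$. Consider an $X$-interval of length $L^{-6}$ in $[X_0,X(t_*)]$. There $P_\theta(X,L(X))$ is a sum of boundedly many cosines with lacunary frequencies of order $L^{10}$. Their amplitudes vary slowly and are $\lesssim\varepsilon L$, and one of them is $\asymp\varepsilon L$. Hence $P_\theta$ has mean $o(\varepsilon L)$ and mean square $\gtrsim\varepsilon^2L^2$ on the interval. It follows that the mean of $(P_\theta)_+$ is $\gtrsim\varepsilon L$, and the mean of $g$ is $\gtrsim1/c_0$. Tile $[X(t'),X(t)]$ from the left by such intervals, and recall that $c_-\le c_2/2$. For large $\Lambda$ we obtain
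\[
X(t)-X(t')\le\frac{c_2}2(t-t')+2L(t)^{-6},
\]
which improves (H2).

By continuity, $X$ is defined and (H1)--(H3) hold for all $t\ge0$. In particular,
\[
\dot X\ge c_1,\qquad\lambda(t)\le\lambda_0e^{-Ac_1t/2\pi},\qquad\|u(t)-\hU(t)\|_{L^1}\le\lambda(t)^\vartheta .
\]
Since $\hU\asymp\varpi$ on $Q$, we get $\|u(t)\|_{L^\infty}\gtrsim\lambda(t)^{-2}$ and $u(t)-m\delta_{x_t}\rightharpoonup0$. Undoing the scaling that led to \eqref{sys} proves (A2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.
\bibitem{CL} M. A. J. Chaplain and G. Lolas, Mathematical modelling of cancer cell invasion of tissue: the role of the urokinase plasminogen activation system, Math. Models Methods Appl. Sci. 15 (2005), 1685--1734.
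\bibitem{DCS} M. Demircigil, V. Calvez and R. Sublet, Mathematical modeling of cell collective motion triggered by self-generated gradients, arXiv:2109.06494.
\bibitem{GZ} H. Gajewski and K. Zacharias, Global behaviour of a reaction-diffusion system modelling chemotaxis, Math. Nachr. 195 (1998), 77--114.
\bibitem{HW} D. Horstmann and G. Wang, Blow-up in a chemotaxis model without symmetry assumptions, European J. Appl. Math. 12 (2001), 159--177.
\bibitem{JX} H.-Y. Jin and T. Xiang, Negligibility of haptotaxis effect in a chemotaxis-haptotaxis model, arXiv:2009.10423.
\bibitem{KS} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970), 399--415.
\bibitem{MX} B. Mao and T. Xiang, A critical-mass phenomenon in a 2D chemotaxis-haptotaxis system, arXiv:2611.41518.
\bibitem{Na} T. Nagai, Blowup of nonradial solutions to parabolic-elliptic systems modeling chemotaxis in two-dimensional domains, J. Inequal. Appl. 6 (2001), 37--55.
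\bibitem{NSY} T. Nagai, T. Senba and K. Yoshida, Application of the Trudinger--Moser inequality to a parabolic system of chemotaxis, Funkcial. Ekvac. 40 (1997), 411--433.
\bibitem{SSV} R. Schilling, R. Song and Z. Vondra\v cek, Bernstein Functions, 2nd ed., De Gruyter, 2012.
\bibitem{Sh} I. Shafrir, A sup\,+\,inf inequality for the equation $-\Delta u=Ve^u$, C. R. Acad. Sci. Paris S\'er. I 315 (1992), 159--164.
\bibitem{Sm} S. Smale, An infinite dimensional version of Sard's theorem, Amer. J. Math. 87 (1965), 861--866.
\bibitem{TW} Y. Tao and M. Winkler, Energy-type estimates and global solvability in a two-dimensional chemotaxis-haptotaxis model with remodeling of non-diffusible attractant, J. Differential Equations 257 (2014), 784--815.
\bibitem{XZ} T. Xiang and J. Zheng, A new result for 2D boundedness of solutions to a chemotaxis-haptotaxis model with/without sub-logistic source, arXiv:1909.04577.
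\end{thebibliography}

\end{document}
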